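\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Admissible densities for the Navier-Stokes equations]{Local existence and uniqueness of strong solutions to the Navier-Stokes equations: a necessary and sufficient condition on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonhomogeneous incompressible Navier-Stokes equations in a smooth bounded domain of $\mathbb R^3$, with an initial density $\rho_0$ that is only nonnegative and integrable. We prove that every $u_0\in H^1_{0,\sigma}$ generates a local strong solution if and only if each ball of radius $r$ has initial mass at most $Cr^{5/2}$. When this condition holds the solution is unique, and it is global for small data. When it fails, a generic $u_0$ generates no strong solution. In particular, $\rho_0\in L^6$ is sufficient, and the exponent $6$ is sharp. The same holds for velocities in $H^s$, $\frac12\le s\le1$, with $r^{7/2-s}$ in place of $r^{5/2}$. Vacuum is allowed, with no compatibility condition.
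\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary. A viscous incompressible fluid in $\Omega$, with density $\rho\ge0$, velocity $u$ and pressure $p$, obeys the nonhomogeneous Navier-Stokes equations
\begin{gather}
\partial_t\rho+\dv(\rho u)=0,\label{eq1}\\
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=0,\label{eq2}\\
\dv u=0.\label{eq3}
\end{gather}
We impose the boundary and initial conditions
\begin{equation}\label{ic}
u|_{\partial\Omega}=0,\qquad(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}

For bounded nonnegative densities, global weak solutions were constructed by Simon \cite{Simon} and Lions \cite{Lions}. Unique local solutions with smooth positive density go back to Ladyzhenskaya--Solonnikov \cite{LS}. Choe--Kim \cite{CK} allowed vacuum, for $H^2$ velocities subject to a compatibility condition. Li \cite{Li} removed that condition: he proved local existence for
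\begin{equation}\label{Li}
0\le\rho_0\in W^{1,\gamma}\cap L^\infty,\quad\gamma>1,\qquad u_0\in H^1_{0,\sigma},
\end{equation}
and uniqueness for $\gamma\ge2$. Danchin--Mucha \cite{DM} then obtained existence and uniqueness for $0\le\rho_0\in L^\infty$ and $u_0\in H^1_{0,\sigma}$.

Later work lowered the regularity of the velocity. In $\mathbb R^3$, Zhang \cite{Zhang} and Danchin--Wang \cite{DW} treated small data in $\dot B^{1/2}_{2,1}$. Hao--Shao--Wei--Zhang \cite{HSWZ} extended the theorem of Fujita--Kato \cite{FK} on small $\dot H^{1/2}$ data to all bounded nonnegative densities. For positive $C^1$ densities, existence is known for velocities in $L^2\cap\mathrm{VMO}^{-1}$, see Hu--Nguyen--Shao--Wei--Zhang--Zhang \cite{HNSWZZ}. In all these works the density is bounded. Adogbo--Mucha--Szlenk \cite{AMS} asked how far this assumption can be relaxed. In two dimensions, and for $H^1$ velocities, they obtained global unique solutions for densities in a class of Yudovich type, and local ones for $\rho_0\in L^\gamma$, $\gamma>3$. We know of no corresponding result in three dimensions.

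In this paper we determine exactly which initial densities are admissible in three dimensions, for $H^1$ velocities and for the whole scale between $H^1$ and $H^{1/2}$.

We write $\|\cdot\|_k$ for the norm of $L^k=L^k(\Omega)$, and extend functions by zero outside $\Omega$ when needed. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures, in $L^2$ and $H^1$, of the set $C^\infty_{0,\sigma}$ of solenoidal test fields. Let $A$ be the Stokes operator, and set
$$
V^s=D(A^{s/2}),\qquad\|v\|_{V^s}=\|A^{s/2}v\|_2 .
$$
Thus $V^1=H^1_{0,\sigma}$, and $V^{1/2}$ is the space of Fujita and Kato. Throughout the paper,
$$
\frac12\le s\le1,\qquad d=\frac72-s\in\Big[\frac52,3\Big],\qquad\beta=\frac{1-s}{d-1}\in\Big[0,\frac14\Big].
$$
The principal case is $s=1$, $d=\frac52$, $\beta=0$. Densities are measured in the Morrey norm
$$
[\rho_0]_d=\sup_{x\in\mathbb R^3,\ r>0}r^{-d}\int_{B_r(x)}\rho_0\,dy .
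$$
A dot denotes the material derivative, $\dot f=\partial_tf+u\cdot\nabla f$.

\begin{definition}\label{def}
Let $0<T<\infty$, $0\le\rho_0\in L^1$ and $u_0\in V^s$. A pair $(\rho,u)$ is a strong solution of (\ref{eq1})--(\ref{ic}) on $(0,T)$, of index $s$, if
\begin{gather*}
\rho\ge0,\qquad\rho,\ \rho u\in C([0,T];L^1),\qquad\partial_tu\in L^2(\tau,T;L^2)\ \text{ for all }\tau\in(0,T),\\
t^\beta u\in L^\infty(0,T;H^1_{0,\sigma}),\qquad t^\beta\sqrt\rho\,\dot u\in L^2(0,T;L^2),\qquad\sqrt t\,\nabla u\in L^2(0,T;L^\infty),
\end{gather*}
the equations hold in the sense of distributions for some $p$, and (\ref{ic}) is satisfied.
\end{definition}

\begin{remark}
The strong solutions of \cite{Li} are strong solutions of index $1$. The condition $\sqrt t\nabla u\in L^2(0,T;L^\infty)$ is the one used for uniqueness in \cite{HSWZ}. It is weaker than the condition $\sqrt tu\in L^2(0,T;W^{2,6})$ of \cite{Li}.
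\end{remark}

Our main result is the following.

\begin{theorem}\label{main}
Let $\frac12\le s\le1$, $d=\frac72-s$ and $0\le\rho_0\in L^1$.

(i) Suppose that $[\rho_0]_d<\infty$. Then, for every $u_0\in V^s$, there is $T_0>0$ such that (\ref{eq1})--(\ref{ic}) has exactly one strong solution on $(0,T)$, for each $T\le T_0$. There is $c_0=c_0(s,\Omega)>0$ such that $T_0$ can be taken arbitrarily large if
$$
[\rho_0]_d\,\|u_0\|_{V^s}\le c_0 .
$$

(ii) Suppose that $[\rho_0]_d=\infty$. Then the set of those $u_0\in V^s$ for which (\ref{eq1})--(\ref{ic}) has a strong solution on some interval $(0,T)$ is meagre in $V^s$.

In particular, every $u_0\in H^1_{0,\sigma}$ generates a local strong solution if and only if $[\rho_0]_{5/2}<\infty$.
\end{theorem}

The H\"older inequality gives $[\rho_0]_d\le C\|\rho_0\|_{3/(3-d)}$, while $[\,|x-x_0|^{-a}]_d=\infty$ if $x_0\in\Omega$ and $a>3-d$. Hence we have:

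\begin{corollary}\label{cor}
Let $1\le\gamma\le\infty$. A local strong solution exists for all $0\le\rho_0\in L^\gamma$ and $u_0\in V^s$ if and only if $\gamma\ge\frac6{2s-1}$. For $H^1_{0,\sigma}$ velocities the condition is $\gamma\ge6$.
\end{corollary}

\begin{remark}
(i) Since $W^{1,2}\subset L^6$, either one of the assumptions $\rho_0\in W^{1,2}$ and $\rho_0\in L^\infty$ in (\ref{Li}) is enough for existence and uniqueness. For $s=\frac12$ the condition $[\rho_0]_3<\infty$ means that $\rho_0\in L^\infty$. So boundedness of the density is necessary for the Fujita--Kato theorem.

(ii) For $s<1$, an admissible density need not lie in any $L^\gamma$ with $\gamma>1$. An example is $\sum_j2^{-j}e^{j^2}\mathbf 1_{E_j\cap\Omega}$, where $E_j$ is a periodic array of balls with volume fraction $e^{-j^2}$ and period $e^{-j^2/(3-d)}$.

(iii) Consider a ball of radius $r$ and mass $\mathfrak m$. A velocity of unit $V^s$ norm concentrated in it has size $r^{s-3/2}$, and the Reynolds number is $\mathfrak mr^{-d}$. Thus Theorem \ref{main} is a critical result, and our $T_0$ depends on the profile of the data. If $u_0\in H^1_{0,\sigma}$ and $[\rho_0]_d<\infty$ for some $d>\frac52$, then $T_0$ depends on the data only through their norms, as in \cite{Li}; see Remark \ref{time}.

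(iv) Part (ii) of the theorem concerns the class of Definition \ref{def}, and does not exclude weak solutions. For general $\rho_0$ its proof uses the condition on $\sqrt t\nabla u$. For the power singularities behind Corollary \ref{cor}, the bound on $\sqrt\rho\,\dot u$ alone is incompatible with a measure preserving flow; see Proposition \ref{robust}. We do not address the range $s>1$.
\end{remark}

The main difficulty is that the Morrey norm, unlike the Lebesgue norms, is not conserved. Moreover, no bound on $\nabla u$ in $L^1(0,T;L^\infty)$ is available at critical regularity. We show that at time $t$ the Morrey bound survives at scales above $t^{1/(d-1)}$, and loses only a small power below that scale. The loss is compensated by a $t$-weighted estimate on the second material derivative of $u$, which gives back the bound on $\sqrt t\nabla u$. For uniqueness we write the system as a second order equation for the trajectories, and compare two solutions in a norm of $H^{-1}$ type. For necessity we observe that a ball of very large mass moves almost along a straight line. A small perturbation of $u_0$ then makes two such balls collide, which a Lipschitz flow does not allow.

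Several ingredients come from earlier work. Time weighted estimates on material derivatives go back to Hoff \cite{Hoff}, and time weights are also the main tool of \cite{Li,DM}. The dyadic decomposition into linear problems, which we use for $s<1$, is taken from \cite{Zhang,HSWZ}. A displacement bound near $t=0$ is combined with a Lipschitz bound at later times in \cite{HNSWZZ}, to control H\"older norms of the density. The comparison of trajectories through the Stokes kernel is familiar for the transport--Stokes system, see \cite{MS,Inv}.

Section \ref{sec2} contains the preliminary lemmas. In Section \ref{sec3} we introduce the approximate solutions and estimate them uniformly. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{sec4} and \ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

Unless otherwise stated, $C$ depends only on $s$ and $\Omega$. Pressures have mean zero, $(\nabla v)_{ij}=\partial_jv_i$, and $\|f\|_\rho=\|\sqrt\rho f\|_2$. We set
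$$
\ell=\ell(t)=t^{\frac1{d-1}},\qquad m=\frac6{4-d},\qquad n=\frac6{d-1}.
$$
Then $\frac1m+\frac1n=\frac12$ and
\begin{equation}\label{exp}
t=\ell^{d-1},\qquad t^\beta=\ell^{d-\frac52}=\ell^{1-s},\qquad t^{\beta-\frac12}=\ell^{\frac d2-2}.
\end{equation}
Since $n=4(1-\beta)$, the H\"older inequality gives
\begin{equation}\label{interp}
\sqrt t\,\|g\|_n\le(t^\beta\|g\|_2)^{\frac2n}(t\|g\|_\infty)^{1-\frac2n}.
\end{equation}
We use the potential
$$
If(x)=\int\frac{|f(y)|}{|x-y|^2}\,dy=I^-f(x)+I^+f(x),
$$
where $I^-$ and $I^+$ are the contributions of $|x-y|<\ell$ and of $|x-y|\ge\ell$. For $f\in H^{-1}$, let $v=Sf\in H^1_{0,\sigma}$ be the solution of $-\Delta v+\nabla\pi=f$.

The first three lemmas are known.

\begin{lemma}[cf.\ \cite{Odq}, {\cite[Chapter IV]{Galdi}}, \cite{CD}]\label{stokes}
(i) For $f\in L^2$ one has $Sf(x)=\int_\Omega G(x,y)f(y)dy$ and $|\nabla Sf|+|\pi|\le C\,If$. The Green tensor satisfies $G(x,y)=G(y,x)^T$ and
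$$
|G(x,y)|\le C|x-y|^{-1},\qquad|\nabla_xG(x,y)|+|\nabla_yG(x,y)|\le C|x-y|^{-2}.
$$

(ii) For $j=0,1$ one has $\|Sf\|_{H^{j+2}}+\|\pi\|_{H^{j+1}}\le C\|f\|_{H^j}$.

(iii) Let $k\in\{2,4\}$. If $v\in W^{1,k}_0$, $-\Delta v+\nabla\pi=\dv F$ and $\dv v=h$, then $\|\nabla v\|_k+\|\pi\|_k\le C(\|F\|_k+\|h\|_k)$.
\end{lemma}

It follows from (i) that
\begin{equation}\label{Gdiff}
|G(x,y)-G(\bar x,\bar y)|\le C(|x-\bar x|+|y-\bar y|)\big(|x-y|^{-2}+|\bar x-\bar y|^{-2}\big).
\end{equation}
Indeed, any two points of $\Omega$ are joined in $\Omega$ by a path of length at most $C_\Omega$ times their distance. If $2C_\Omega(|x-\bar x|+|y-\bar y|)\le\min\{|x-y|,|\bar x-\bar y|\}$, we integrate the gradient bound along such paths. Otherwise we use the bound on $G$.

\begin{lemma}[Adams, cf.\ {\cite[Theorem 7.2.2]{AH}}]\label{adams}
If $\varrho\ge0$ on $\mathbb R^3$, then
$$
\int_{\mathbb R^3}(Ig)^2\varrho\,dx\le C[\varrho]_d\,\|g\|^2_{L^{6/(d+2)}(\mathbb R^3)} .
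$$
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1 and Proposition 4.1]{Li}}]\label{lemLi}
Let $\rho_0\in C^1(\bar\Omega)$ be positive and $u_0\in H^1_{0,\sigma}$. For some $T>0$, depending only on $\Omega$ and on upper bounds for $\rho_0$ and $\|\nabla u_0\|_2$, problem (\ref{eq1})--(\ref{ic}) has a unique solution such that, on $(0,T)$,
\begin{gather*}
\rho\in L^\infty(H^1\cap L^\infty),\qquad u\in L^\infty(H^1_{0,\sigma})\cap L^2(H^2)\cap H^1(L^2)\cap L^1(W^{1,\infty}),\\
\sqrt tu\in L^\infty(H^2)\cap L^2(W^{2,6}),\qquad\sqrt t\,\partial_tu\in L^\infty(L^2)\cap L^2(H^1).
\end{gather*}
The same holds if $\rho_0$ is only Lipschitz and positive on $\bar\Omega$.
\end{lemma}

At time $t$ our densities will satisfy the following weakened Morrey bound:
\begin{equation}\label{H}
\int_{B_r(x)}\rho\,dy\le Kr^d\max\Big\{1,\frac{\ell(t)}r\Big\}^{\frac14}\qquad\text{for all }x\in\mathbb R^3,\ r>0.
\end{equation}
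It remains true if $t$ is increased, and it holds for every $t$ if $[\rho]_d\le K$. The next lemma lists its consequences.

\begin{lemma}\label{pot}
Let $t>0$, and let $\rho\ge0$ satisfy (\ref{H}). For $0<\theta\le1$, with $C$ depending also on $K$,
\begin{gather}
\int_{|x-y|<\theta\ell}\frac{\rho(y)\,dy}{|x-y|^2}\le C\theta^{\frac14}\ell^{d-2},\qquad\int_{|x-y|\ge\theta\ell}\frac{\rho(y)\,dy}{|x-y|^4}\le C\theta^{-2}\ell^{d-4},\label{p1}\\
\|I(\rho f)\|_\infty\le C\theta^{-1}\ell^{\frac d2-2}\|f\|_\rho+C\theta^{\frac14}\ell^{d-2}\|f\|_\infty,\label{p2}\\
\ell^{2-\frac d2}\|I^+(\rho f)\|_\infty+\|I^+(\rho f)\|_m+t^{-\frac12}\|I^-(\rho f)\|_2\le C\|f\|_\rho,\label{p3}\\
\|g\,I(\rho f)\|_2\le C(\|g\|_n+\sqrt t\,\|g\|_\infty)\|f\|_\rho.\label{p4}
\end{gather}
Moreover, for $f\in H^1_0$,
\begin{gather}
\|f\|_\rho^2\le C\ell^{d-3}(\|f\|_2^2+\ell^2\|\nabla f\|_2^2),\label{p5}\\
\|I^-(\rho f)\|_4^4\le C\big(\ell^{3d-6}\|f\|_\rho^2+\ell^{4d-7}\|\nabla f\|_2^2\big)\|\nabla f\|_2^2.\label{p6}
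\end{gather}
\end{lemma}

\begin{proof}
Since $\frac52\le d\le3$, summing (\ref{H}) over dyadic annuli gives (\ref{p1}). The Cauchy--Schwarz inequality then gives (\ref{p2}) and the first bound in (\ref{p3}). For $k=2,4$, the H\"older inequality and (\ref{p1}) give $I^-(\rho f)^k\le C\ell^{(k-1)(d-2)}I^-(\rho|f|^k)$. Therefore
\begin{equation}\label{near}
\|I^-(\rho f)\|_k^k\le C\ell^{1+(k-1)(d-2)}\int\rho|f|^kdx .
\end{equation}
For $k=2$ this is the third bound in (\ref{p3}).

Let $\varrho(y)$ be the mean of $\rho$ over $B_\ell(y)$. Then $[\varrho]_d\le C$ by (\ref{H}). Also, $I^+g(y)$ is at most four times the mean of $Ig$ over $B_\ell(y)$. The Jensen inequality and Lemma \ref{adams} yield $\|I^+g\|_\rho\le C\|g\|_{6/(d+2)}$. The second bound in (\ref{p3}) is the dual statement. Estimate (\ref{p4}) follows from (\ref{p3}).

For $g\in W^{1,1}(\mathbb R^3)$ and a.e.\ $x$, one has the standard inequality
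\begin{equation}\label{point}
|g(x)|\le C\ell^{-3}\int_{B_\ell(x)}|g|\,dy+CI^-(\nabla g)(x).
\end{equation}
Integrating it against $\rho$, we get
$$
\int\rho|g|\,dx\le C\ell^{d-3}\|g\|_1+C\ell^{d-2}\|\nabla g\|_1 .
$$
The choice $g=|f|^2$ gives (\ref{p5}). Now take $g=(|f|-c)_+^4$, with $c=\ell^{-1/2}\|\nabla f\|_2$. By the Sobolev inequality,
$$
\|g\|_1\le c^{-2}\|f\|_6^6\le C\ell\|\nabla f\|_2^4,\qquad\|\nabla g\|_1\le4\|f\|_6^3\|\nabla f\|_2\le C\|\nabla f\|_2^4 .
$$
As $|f|^4\le4c^2|f|^2+16g$, we obtain
$$
\int\rho|f|^4dx\le C\big(\ell^{-1}\|f\|_\rho^2+\ell^{d-2}\|\nabla f\|_2^2\big)\|\nabla f\|_2^2 .
$$
Together with (\ref{near}), this proves (\ref{p6}).
\end{proof}

We now construct the flow, and show that it produces (\ref{H}).

\begin{lemma}\label{flow}
Let $0\le\rho_0\in L^1$, and let $u$, with values in $H^1_{0,\sigma}$, satisfy
$$
\|t^\beta\nabla u\|_{L^\infty(0,T;L^2)}\le M,\qquad\|\sqrt t\,\nabla u\|_{L^2(0,T;L^\infty)}\le L .
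$$

(i) For $0<\tau<t\le T$,
\begin{equation}\label{disp}
\int_0^t\|u\|_\infty dt'\le C(M^2L)^{\frac13}\ell(t),\qquad\int_\tau^t\|\nabla u\|_\infty dt'\le L\sqrt{\log(t/\tau)} .
\end{equation}
There are measure preserving homeomorphisms $X(t)$ of $\bar\Omega$ with $X(t,y)=y+\int_0^tu(X(t',y),t')dt'$. The function $\rho(t)=\rho_0\circ X(t)^{-1}$ is the only nonnegative solution of (\ref{eq1}) in $C([0,T];L^1)$ with initial value $\rho_0$.

(ii) If $[\rho_0]_d<\infty$, then $\rho(t)$ satisfies (\ref{H}) for each $t\in(0,T]$. The constant $K$ depends only on $s$, $\Omega$, and upper bounds for $[\rho_0]_d$, $L$ and $M^2L$.

(iii) Suppose that $\partial_tu\in L^2(\tau,T;L^2)$ for all $\tau>0$, and that $\|t^\beta\sqrt\rho\,\dot u\|_{L^2(0,T;L^2)}\le k$. Then $U=u\circ X$ is absolutely continuous from $[0,T]$ to $L^2(\rho_0dy)$, with $U'=\dot u\circ X$ and
\begin{equation}\label{taylor}
\|U(t)-U(0)\|_{\rho_0}\le2k\,t^{\frac12-\beta}.
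\end{equation}
Moreover, $\rho u\in C([0,T];L^1)$, with initial value $\rho_0U(0)$.
\end{lemma}

\begin{proof}
(i) We use $\|u\|_\infty\le C\|u\|_6^{2/3}\|\nabla u\|_\infty^{1/3}$ and the H\"older inequality to get
$$
\int_0^t\|u\|_\infty dt'\le CM^{\frac23}L^{\frac13}\Big(\int_0^t\tau^{-\frac{4\beta+1}5}d\tau\Big)^{\frac56}=C(M^2L)^{\frac13}t^{\frac23(1-\beta)} .
$$
Here $\frac23(1-\beta)=\frac1{d-1}$. The second bound in (\ref{disp}) follows from the Cauchy--Schwarz inequality.

The extension of $u$ by zero is Lipschitz in $x$, with constant $\|\nabla u\|_\infty$. So, for $\tau,t>0$, the flow $X_{t,\tau}$ from time $\tau$ to time $t$ is a measure preserving homeomorphism of $\bar\Omega$, with
\begin{equation}\label{lip}
\operatorname{Lip}X_{t,\tau}\le e^{L\sqrt{|\log(t/\tau)|}} .
\end{equation}
In the rest of this proof $C$ may depend on upper bounds for $L$ and $M^2L$. For $0<\tau'<\tau<t$,
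$$
|X_{\tau,t}-X_{\tau',t}|\le C\ell(\tau),\qquad|X_{t,\tau}-X_{t,\tau'}|\le C\ell(\tau)e^{L\sqrt{\log(t/\tau)}} .
$$
Hence $X_{t,\tau}$ and $X_{\tau,t}$ converge uniformly as $\tau\to0$. Their limits are the required maps $X(t)$ and $X(t)^{-1}$.

We shall often use the following fact, proved by approximating $f$ by continuous functions:
\begin{equation}\label{fact}
\begin{gathered}
\text{if }f_j\to f\text{ in }L^1,\text{ and measure preserving maps }\Phi_j\to\Phi\text{ uniformly,}\\
\text{then }f_j\circ\Phi_j\to f\circ\Phi\text{ in }L^1 .
\end{gathered}
\end{equation}
It shows that $\rho_0\circ X(t)^{-1}$, which solves (\ref{eq1}) for $t>0$, lies in $C([0,T];L^1)$. Let $\rho$ be any solution as in the statement. Since $|u|\le\|\nabla u\|_\infty\operatorname{dist}(x,\partial\Omega)$, its extension by zero solves (\ref{eq1}) in $\mathbb R^3\times(0,T)$. The theory of Lipschitz fields \cite[Section 8.1]{AGS} gives $\rho(t)=\rho(\tau)\circ X_{\tau,t}$ for $\tau>0$. We let $\tau\to0$ and use (\ref{fact}).

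(ii) If $r\ge\ell(t)$, then $X(t)^{-1}(B_r(x))$ lies in a ball of radius $Cr$, by (\ref{disp}). If $r<\ell(t)$, choose $\tau$ with $\ell(\tau)=r$, and write $X(t)^{-1}=X(\tau)^{-1}\circ X_{\tau,t}$. Then $X(t)^{-1}(B_r(x))$ lies in a ball of radius
$$
re^{L\sqrt{(d-1)\log(\ell(t)/r)}}+Cr\le Cr\big(\ell(t)/r\big)^{\frac1{12}} .
$$
Since $d\le3$, this proves (\ref{H}).

(iii) On $[\tau,T]$, the chain rule $U'=\dot u\circ X$ holds in $L^2$, by mollification of $u$. We have $\|U'\|_{\rho_0}=\|\dot u\|_\rho$, and $U(t)$ is bounded for a.e.\ $t$. Since $\int_0^t\|\dot u\|_\rho dt'\le2kt^{1/2-\beta}$, the claims on $U$ follow. Finally, $\rho u=(\rho_0U)\circ X^{-1}$, and (\ref{fact}) applies.
\end{proof}

The last lemma justifies testing an equation with a material derivative.

\begin{lemma}\label{ibp}
On a compact time interval, let $u\in L^\infty(W^{1,\infty}\cap H^1_{0,\sigma})$, $v\in L^2(H^2\cap H^1_0)\cap H^1(L^2)$ and $\pi\in L^2(H^1)$. Suppose that the matrix $F$ and $h=\dv v$ belong to $L^2(H^1)\cap H^1(L^2)$, and put $Z=\nabla v+F$. Then
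$$
\int(\nabla\pi-\dv Z)\cdot\dot v\,dx=\frac12\frac d{dt}\|Z\|_2^2+\int Z:(\nabla v\nabla u-\dot F)\,dx-\int\pi\big(\dot h+\tr(\nabla v\nabla u)\big)dx .
$$
\end{lemma}

\begin{proof}
If $v$ and $F$ are smooth in time, then $\dot v\in H^1_0$, and
$$
\nabla\dot v=\dot Z-\dot F+\nabla v\nabla u,\qquad\dv\dot v=\dot h+\tr(\nabla v\nabla u).
$$
The identity follows by integration by parts. In general, we mollify $v$, $F$ and $h$ in time. This preserves the relation $h=\dv v$, and every term passes to the limit.
\end{proof}

\section{Approximation by positive densities}\label{sec3}

In this section we assume that $[\rho_0]_d=1$ and $u_0\in V^s$. We first describe the approximate data, then solve the approximate problems, and finally derive uniform estimates.

\subsection{The scheme}\label{scheme}
When $s=1$ we first modify $u_0$ in the vacuum. By (\ref{p5}), $\rho_0g\in H^{-1}$ for every vector field $g\in C_0^\infty(\Omega)$. Let $\Pi$ be the orthogonal projection of $V^1$ onto the closure of $\{S(\rho_0g):g\in C_0^\infty\}$. Then $\int\rho_0g\cdot(u_0-\Pi u_0)dx=0$ for all $g$, so that $\rho_0\Pi u_0=\rho_0u_0$. Replacing $u_0$ by $\Pi u_0$ does not change (\ref{ic}), and does not increase $\|u_0\|_{V^1}$. We therefore assume that
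\begin{equation}\label{proj}
u_0=\Pi u_0\qquad\text{if }s=1 .
\end{equation}

By mollifying $\rho_0$ and adding small constants, we find positive $\rho_{0N}\in C^1(\bar\Omega)$ with
$$
[\rho_{0N}]_d\le2,\qquad\rho_{0N}\to\rho_0\ \text{ in }L^1 .
$$
Let $P_j$, $j\in\mathbb Z$, be the spectral projection of $A$ for the interval $[4^j,4^{j+1})$. We set $u_{0N}=\sum_{j\le N}P_ju_0$, which is a finite sum.

\subsection{Solvability of the approximate problems}

\begin{proposition}\label{reg}
The data $(\rho_{0N},u_{0N})$ generate a solution $(\rho_N,u_N,p_N)$ on a maximal interval $[0,T_N)$, with the regularity of Lemma \ref{lemLi} on $(0,T)$ for each $T<T_N$. If $T_N<\infty$, then $\|\nabla u_N(t)\|_2\to\infty$ as $t\to T_N$. For $0<\tau<T<T_N$ one has, on $(\tau,T)$,
$$
u_N\in L^\infty(H^3)\cap H^1(H^2)\cap H^2(L^2),\qquad p_N\in L^\infty(H^2)\cap H^1(H^1).
$$
Moreover, $t\|\nabla\partial_tu_N\|_2\to0$ as $t\to0$.
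\end{proposition}

\begin{proof}
The first two claims follow from Lemma \ref{lemLi}. We drop the index $N$, and allow $C$ to depend on $N$ and $T$. Since $\nabla u\in L^1(L^\infty)$, the density is bounded in $W^{1,\infty}$, and it has a positive lower bound. The time derivative of (\ref{eq2}) is
$$
\rho\,\partial_tu_t-\Delta u_t+\nabla p_t=R,\qquad R=(u\cdot\nabla\rho)\dot u-\rho(u_t\cdot\nabla u+u\cdot\nabla u_t).
$$
We have
\begin{equation}\label{qual}
\|u\|_\infty+\|\nabla u\|_3\le C\|u\|_{H^2}^{1/2}\le Ct^{-\frac14}.
\end{equation}
Hence $\|R\|_2\le Ct^{-1/4}(\|\dot u\|_2+\|\nabla u_t\|_2)$, and $tR\in L^2(0,T;L^2)$. Testing with $u_{tt}$, and using Lemma \ref{stokes}(ii), gives
$$
\frac d{dt}\|\nabla u_t\|_2^2+C^{-1}\big(\|u_{tt}\|_2^2+\|u_t\|_{H^2}^2+\|p_t\|_{H^1}^2\big)\le C\|R\|_2^2 .
$$
This is justified by first doing the same for the difference quotients of $u$ in time. They belong to $L^2(H^2)\cap H^1(L^2)$, and their right-hand sides are bounded in $L^2(\tau,T;L^2)$.

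We obtain the stated regularity in time, and also $\rho\dot u\in L^\infty(\tau,T;H^1)$. Lemma \ref{stokes}(ii) then gives the bounds in $H^3$ and $H^2$. Finally,
$$
\frac d{dt}\big(t^2\|\nabla u_t\|_2^2\big)\le2t\|\nabla u_t\|_2^2+Ct^2\|R\|_2^2\in L^1(0,T),
$$
and $\liminf_{t\to0}t\|\nabla u_t\|_2=0$ because $t\|\nabla u_t\|_2^2$ is integrable. This proves the last claim.
\end{proof}

\subsection{Estimates uniform in $N$}
We continue to drop the index $N$ from the solution, and fix $T<T_N$. Put
$$
w=\dot u,\qquad\sigma=|\nabla u|+|p|,\qquad\Lambda=\|\nabla u\|_n+\sqrt t\,\|\nabla u\|_\infty .
$$
By Lemma \ref{stokes}(i),
\begin{equation}\label{sigma}
\sigma\le C\,I(\rho w).
\end{equation}
We work with the following scale invariant functions of time:
\begin{gather*}
a_0=t^\beta\|\nabla u\|_2,\qquad a_1=t^{\beta+\frac12}\|w\|_\rho,\qquad a_2=t^{\beta+1}\|\nabla w\|_2,\qquad a_3=t^{\beta+\frac32}\|\dot w\|_\rho,\\
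\chi=t^{\beta+1}\|\sigma\nabla u\|_2,\qquad Y=a_2+\chi,\\
b=t\ell^{d-2}\|w\|_\infty,\qquad\lambda=t\|\sigma\|_\infty,\qquad\mu=\sqrt t\,\Lambda+\lambda .
\end{gather*}
We also set
$$
\alpha=\begin{cases}a_1,&s=1,\\ a_0+a_1,&s<1,\end{cases}\qquad\qquad\|a\|_*=\Big(\int_0^Ta(t)^2\,\frac{dt}t\Big)^{\frac12}.
$$
Suprema are taken over $(0,T]$.

We first note some qualitative facts, with constants depending on $N$ and $T$. By (\ref{qual}) and $\|u\|_{H^2}+\|p\|_{H^1}\le Ct^{-1/2}$, we have $\|\nabla(u\cdot\nabla u)\|_2+\|\sigma\nabla u\|_2\le Ct^{-3/4}$. Also, $\|\sigma\|_\infty\le C\|w\|_6$ by (\ref{sigma}). Thus
$$
Y+\lambda\le C\big(t\|\nabla u_t\|_2+t^{\frac14}\big).
$$
Together with Proposition \ref{reg} and $\|\nabla u\|_n\le C\|u\|_{H^2}$, this shows that
\begin{equation}\label{start}
Y\in C((0,T]),\qquad\lim_{t\to0}Y(t)=0,\qquad\|Y\|_*+\|\mu\|_*<\infty .
\end{equation}

In the next two propositions we assume that, for some $M\ge1$ and $\eta\in(0,1]$,
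\begin{equation}\label{boot}
\sup a_0\le M,\qquad\|\mu\|_*\le M^{-2},\qquad\sup Y\le\eta .
\end{equation}
Then $\int_0^T\Lambda^2dt\le1$. By Lemma \ref{flow}(ii), $\rho(t)$ satisfies (\ref{H}) with $K=K(s,\Omega)$. So Lemma \ref{pot} applies, with constants independent of $N$, $T$, $M$ and $\eta$.

We begin with the $H^1$ estimate.

\begin{proposition}\label{first}
Assume (\ref{boot}). There is $C_0=C_0(s,\Omega)\ge1$ such that
$$
\sup a_0+\|\alpha\|_*\le C_0\|u_0\|_{V^s}.
$$
Moreover, for each $\varepsilon>0$ there are $T(\varepsilon)>0$ and $N(\varepsilon)$, depending also on $M$ and the data, such that $\|\alpha\|_*\le\varepsilon$ if $T\le T(\varepsilon)$ and $N\ge N(\varepsilon)$.
\end{proposition}

\begin{proof}
For $v_0\in V^1$, consider the linear problem
$$
\rho\dot v-\Delta v+\nabla\pi=0,\qquad\dv v=0,\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0 .
$$
Since $\rho$ is bounded above and below, and $u\in L^2(L^\infty)$, the Galerkin method gives a unique solution $v\in C([0,T];V^1)\cap L^2(H^2)\cap H^1(L^2)$. It satisfies
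\begin{equation}\label{energy}
\|v(t)\|_\rho^2+2\int_0^t\|\nabla v\|_2^2dt'=\|v_0\|_{\rho_{0N}}^2 .
\end{equation}
Lemma \ref{ibp} with $F=0$, and Lemma \ref{stokes}(i), give
\begin{equation}\label{l1}
\frac d{dt}\|\nabla v\|_2^2+2\|\dot v\|_\rho^2\le C\int|\nabla v||\nabla u|\,I(\rho\dot v)\,dx .
\end{equation}
By (\ref{p4}) and the Young inequality,
\begin{equation}\label{l2}
\frac d{dt}\|\nabla v\|_2^2+\|\dot v\|_\rho^2\le C\Lambda^2\|\nabla v\|_2^2 .
\end{equation}
Hence $\|\nabla v(t)\|_2\le C\|\nabla v(\tau)\|_2$ for $0\le\tau\le t$. Combining this with (\ref{energy}), we get
\begin{equation}\label{l3}
\|\nabla v(t)\|_2\le C\min\big\{\|\nabla v_0\|_2,\ t^{-\frac12}\|v_0\|_{\rho_{0N}}\big\}.
\end{equation}
For $v_0=u_{0N}$ the solution is $v=u$.

\emph{The case $s<1$.} Let $c_j=2^{js}\|P_ju_0\|_2$, so that $\sum c_j^2\le\|u_0\|_{V^s}^2$. Estimate (\ref{p5}), for $\rho_{0N}$ and $\ell=2^{-j}$, gives $\|P_ju_0\|_{\rho_{0N}}\le C2^{j(d/2-2)}c_j$. We apply (\ref{l3}) to each $P_ju_0$, sum, and use (\ref{exp}). The result is
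$$
a_0(t)\le C\omega(t),\qquad\omega(t)=\sum_jc_j\min\big\{(2^j\ell)^{1-s},(2^j\ell)^{\frac d2-2}\big\}.
$$
The function $\omega$ does not depend on $N$. Since $1-s>0>\frac d2-2$, the Cauchy--Schwarz inequality yields
$$
\sup_{t>0}\omega^2+\int_0^\infty\omega^2\,\frac{dt}t\le C\|u_0\|_{V^s}^2 .
$$
By (\ref{l2}), $t(a_0^2)'+a_1^2\le(2\beta+C\mu^2)a_0^2$, and $a_0(0)=0$. The Gronwall inequality gives $\|a_1\|_*\le C\|a_0\|_*$. So $\|\alpha\|_*\le C\|\omega\|_*$, and both claims follow.

\emph{The case $s=1$.} The first claim follows from (\ref{l2}) with $v=u$. For the second, let $T\le1$, fix $g\in C_0^\infty$, and set
$$
\phi(t)=S(\rho(t)g),\qquad D(t)=\|\nabla(u-\phi)\|_2^2 .
$$
Below, $C_g$ may depend on $g$, $M$ and the data, but not on $N$ or $T$. Since $\rho(t)$ satisfies (\ref{H}) with $\ell=1$, Lemmas \ref{stokes} and \ref{pot}, and (\ref{energy}), give
$$
\|\phi\|_{W^{1,\infty}}+\|u\|_\rho\le C_g,\qquad\|I(\rho w)\|_2\le C\|w\|_\rho .
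$$
Using (\ref{eq1}), we find
\begin{align*}
\Big|\frac d{dt}\int\nabla u:\nabla\phi\,dx\Big|&=\Big|\frac d{dt}\int\rho g\cdot u\,dx\Big|=\Big|\int\rho\big(g\cdot w+(u\cdot\nabla g)\cdot u\big)dx\Big|\le C_g(1+\|w\|_\rho),\\
\Big|\frac d{dt}\|\nabla\phi\|_2^2\Big|&=2\Big|\int\rho u\cdot\nabla(g\cdot\phi)\,dx\Big|\le C_g .
\end{align*}
In (\ref{l1}), with $v=u$, we bound one factor $|\nabla u|$ by $|\nabla(u-\phi)|+C_g$. This leads to
$$
D'+2\|w\|_\rho^2\le C\Lambda\|w\|_\rho D^{\frac12}+C_g(1+\|w\|_\rho).
$$
By the Young and Gronwall inequalities,
\begin{equation}\label{l4}
\|a_1\|_*^2=\int_0^T\|w\|_\rho^2dt\le CD(0)+C_gT .
\end{equation}
The fields $S(\rho_{0N}g)$ are uniformly bounded, so
$$
\|\nabla S((\rho_{0N}-\rho_{0N'})g)\|_2^2\le C_g\|\rho_{0N}-\rho_{0N'}\|_1 .
$$
Therefore $D(0)\to\|\nabla(u_0-S(\rho_0g))\|_2^2$ as $N\to\infty$. By (\ref{proj}), we can choose $g$ to make this limit as small as we wish. We then take $N$ large and $T$ small in (\ref{l4}).
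\end{proof}

Next, we show that $\alpha$ controls all the higher order quantities.

\begin{proposition}\label{second}
There is $\eta=\eta(s,\Omega)\in(0,1]$ such that (\ref{boot}) implies
$$
\sup Y+\|\mu\|_*+\|b\|_*\le C_M\|\alpha\|_*,
$$
where $C_M$ depends only on $M$, $s$ and $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equation for $w$.} Let $q=\dot p$, which has mean zero. We apply $\partial_t+u\cdot\nabla$ to $\rho w=\dv(\nabla u-p\,\mathrm{Id})$, and use $\dot\rho=0$. This gives
\begin{equation}\label{weq}
\rho\dot w-\Delta w+\nabla q=\dv F,\qquad\dv w=h,\qquad w|_{\partial\Omega}=0,
\end{equation}
where
$$
F=-(\nabla u)^2-(\nabla u-p\,\mathrm{Id})(\nabla u)^T,\qquad h=\tr\big((\nabla u)^2\big).
$$
By Proposition \ref{reg}, on $[\tau,T]$ these functions have the regularity required in Lemma \ref{ibp}. The material derivative of $\nabla u$ is $\nabla w-(\nabla u)^2$. Hence
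\begin{equation}\label{Fh}
\begin{gathered}
|F|\le C\sigma|\nabla u|,\qquad|\dot F|\le C\sigma(|\nabla w|+|\nabla u|^2)+C|q||\nabla u|,\\
|h|\le|\nabla u|^2,\qquad|\dot h|\le C|\nabla u|(|\nabla w|+|\nabla u|^2).
\end{gathered}
\end{equation}
Write $(w,q)=(w_1,q_1)+(w_2,q_2)$, where $w_1=-S(\rho\dot w)$ and $q_1$ is its pressure. By Lemma \ref{stokes},
\begin{equation}\label{split}
|\nabla w_1|+|q_1|\le C\,I(\rho\dot w),\qquad\|\nabla w_2\|_k+\|q_2\|_k\le C\|\sigma\nabla u\|_k,\quad k=2,4 .
\end{equation}
Together with (\ref{p4}), this gives
\begin{equation}\label{q}
t^{\beta+2}\|q\nabla u\|_2\le C\mu(a_3+Y).
\end{equation}

\emph{Step 2: the bound on $\chi$.} By (\ref{exp}),
\begin{equation}\label{weights}
t^{\beta+\frac12}=\ell^{\frac{3d}2-3},\qquad t^{\beta+1}=\ell^{2d-\frac72},\qquad t^{\beta+\frac32}=\ell^{\frac{5d}2-4},\qquad t\ell^{d-2}=\ell^{2d-3}.
\end{equation}
We use (\ref{sigma}), and distinguish at each point which of $I^\pm(\rho w)$ is the larger. This gives
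$$
\sigma|\nabla u|\le C|\nabla u|\,I^+(\rho w)+C\big(I^-(\rho w)\big)^2 .
$$
By (\ref{p3}), (\ref{p6}) and (\ref{boot}),
\begin{equation}\label{chi}
\chi\le C(a_0a_1+a_1a_2+a_2^2)\le C(Ma_1+\eta Y).
\end{equation}

\emph{Step 3: the bounds on $b$ and $\mu$.} Inequality (\ref{point}) gives
$$
\|w\|_\infty\le C\ell^{-\frac12}\|\nabla w\|_2+C\|I^-(\nabla w_1)\|_\infty+C\ell^{\frac14}\|\nabla w_2\|_4 .
$$
For the middle term, note that
$$
\int_{B_\ell(x)}\frac{dy}{|x-y|^2|y-x'|^2}\le C\min\Big\{\frac1{|x-x'|},\frac\ell{|x-x'|^2}\Big\}.
$$
By (\ref{p1}), the square of the right-hand side has integral at most $C\ell^{d-2}$ against $\rho(x')dx'$. So (\ref{split}) gives $\|I^-(\nabla w_1)\|_\infty\le C\ell^{d/2-1}\|\dot w\|_\rho$. It also gives $\|\nabla w_2\|_4\le C\|\sigma\nabla u\|_2^{1/2}\|\sigma\|_\infty$. In view of (\ref{weights}) and $\chi\le1$, we obtain
\begin{equation}\label{b}
b\le C(a_2+a_3+\chi^{\frac12}\lambda)\le C(Y+a_3+\lambda).
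\end{equation}
On the other hand, (\ref{sigma}) and (\ref{p2}) give
\begin{equation}\label{lam}
\lambda\le C\theta^{-1}a_1+C\theta^{\frac14}b .
\end{equation}

We claim that $\mu\le C(\alpha+\lambda)$. For $s<1$ this follows from (\ref{interp}). For $s=1$ we have $m=n=4$, and
$$
|\nabla u|^2\le C\big(I^+(\rho w)\big)^2+C\|\nabla u\|_\infty I^-(\rho w).
$$
Then (\ref{p3}) gives $t\|\nabla u\|_4^2\le C(a_1^2+\lambda a_1)$, which proves the claim. We now insert (\ref{b}) into (\ref{lam}) and absorb $\lambda$. For all $\theta\le\theta_0(s,\Omega)$, we conclude that
\begin{equation}\label{mu}
\mu\le C\theta^{-1}\alpha+C\theta^{\frac14}(Y+a_3).
\end{equation}

\emph{Step 4: two energy estimates.} Testing (\ref{weq}) with $w$ gives
$$
\|\nabla w\|_2^2\le\|w\|_\rho\|\dot w\|_\rho+\|F\|_2\|\nabla w\|_2+\|\nabla u\|_2\|q\nabla u\|_2 .
$$
By (\ref{q}), it follows that $Y^2\le C(a_1a_3+\chi^2+M\mu(a_3+Y))$. Set $z=t^{\beta+1}\|\nabla w+F\|_2$, so that $z\le CY$ and $Y\le z+C\chi$. We fix $\eta=\eta(s,\Omega)$ so small that the term $\eta Y$ in (\ref{chi}) can be absorbed in both bounds on $Y$. Then
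\begin{equation}\label{Y}
Y^2\le C\big(a_1a_3+M^2a_1^2+M\mu(a_3+Y)\big),\qquad Y\le C(z+Ma_1).
\end{equation}

Next we test (\ref{weq}) with $\dot w$. By Lemma \ref{ibp} and (\ref{Fh}), with $\psi=|\nabla w|+\sigma|\nabla u|$,
$$
\frac12\frac d{dt}\|\nabla w+F\|_2^2+\|\dot w\|_\rho^2\le C\int\psi\,(\sigma\psi+|q||\nabla u|)\,dx .
$$
We multiply by $2t^{2\beta+3}$ and use (\ref{q}), to get
$$
t(z^2)'+2a_3^2\le Cz^2+C\mu Y(Y+a_3).
$$
Since $Y\le1$, the Young inequality gives
\begin{equation}\label{z}
t(z^2)'+a_3^2\le C(Y^2+\mu^2).
\end{equation}

\emph{Step 5: conclusion.} Let $\varepsilon=\|\alpha\|_*$ and $\mathcal N=\|Y\|_*+\|a_3\|_*$. We integrate (\ref{z}) against $dt/t$. By (\ref{start}), $\mathcal N$ is finite, and by (\ref{Y}),
$$
\sup z^2+\mathcal N^2\le C(\|Y\|_*^2+\|\mu\|_*^2)\le CM(\varepsilon+\|\mu\|_*)\mathcal N+CM^2(\varepsilon+\|\mu\|_*)^2 .
$$
Together with (\ref{mu}), this yields
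$$
\sup z+\mathcal N\le CM(\varepsilon+\|\mu\|_*)\le CM\big(\theta^{-1}\varepsilon+\theta^{\frac14}\mathcal N\big).
$$
Choosing $\theta$ small in terms of $M$, we get $\sup z+\mathcal N\le C_M\varepsilon$. The bounds on $\mu$ and $b$ now follow from (\ref{mu}) and (\ref{b}).

Finally, $t(a_1^2)'\le(2\beta+1)a_1^2+2a_1a_3$, and $\liminf_{t\to0}a_1=0$ because $\|a_1\|_*<\infty$. Hence $\sup a_1\le C_M\varepsilon$. The bound on $\sup Y$ follows from (\ref{Y}).
\end{proof}

Combining the two propositions, we obtain the uniform estimates.

\begin{corollary}\label{unif}
There is $T_0>0$ such that, for all large $N$, one has $T_N>T_0$ and, with $T=T_0$,
\begin{equation}\label{bound}
\sup a_0+\|a_1\|_*+\|\mu\|_*+\|b\|_*\le C(s,\Omega,\|u_0\|_{V^s}).
\end{equation}
If $\|u_0\|_{V^s}\le c_0(s,\Omega)$, this holds for every $T_0<\infty$.
\end{corollary}

\begin{proof}
Let $\eta$ be as in Proposition \ref{second}, and let $M=2\max\{1,C_0\|u_0\|_{V^s}\}$. Choose $\varepsilon\in(0,1]$ with $C_M\varepsilon\le\frac12\min\{\eta,M^{-2}\}$. Let $T_0=T(\varepsilon)$ and $N\ge N(\varepsilon)$.

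By (\ref{start}) and the continuity of $u$ in $V^1$, assumption (\ref{boot}) holds for small $T$. Whenever it holds with $T\le T_0$ and $T<T_N$, Propositions \ref{first} and \ref{second} improve each of its three bounds by a factor $2$. By continuity, it holds for all such $T$. The bound on $a_0$ and Proposition \ref{reg} then give $T_N>T_0$, and (\ref{bound}) follows.

If $\|u_0\|_{V^s}$ is small enough, then $M=2$, and $\|\alpha\|_*\le C_0\|u_0\|_{V^s}\le\varepsilon$ with no restriction on $T$.
\end{proof}

\section{Local existence and uniqueness}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\rho_0=0$, the only strong solution is $(0,0)$. Otherwise let $K_0=[\rho_0]_d$. The change of unknowns
\begin{equation}\label{scale}
(\rho,u,p)(x,t)\mapsto(K_0^{-1}\rho,K_0u,K_0p)(x,K_0t)
\end{equation}
preserves the system. So we may assume that $[\rho_0]_d=1$, and use the solutions of Corollary \ref{unif}.

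\textbf{Claim 1:} There is a strong solution on $(0,T_0)$ such that
\begin{equation}\label{extra}
\int_0^{T_0}t\big(\ell^{\frac d2-2}\|\dot u\|_\rho+\ell^{d-2}\|\dot u\|_\infty\big)^2dt<\infty .
\end{equation}

Let $\tau\in(0,T_0)$. By (\ref{bound}), on $(\tau,T_0)$ the sequence $u_N$ is bounded in $L^\infty(H^1)\cap L^2(W^{1,\infty})$, and $w_N=\partial_tu_N+u_N\cdot\nabla u_N$ is bounded in $L^2(L^\infty)$. Hence $\partial_tu_N$ is bounded in $L^2(L^2)$. The Aubin--Lions lemma and a diagonal argument give a subsequence such that, for every $\tau$,
$$
u_N\to u\ \text{ in }L^2(\tau,T_0;C(\bar\Omega)),\qquad w_N\overset*\rightharpoonup\dot u\ \text{ in }L^2(\tau,T_0;L^\infty).
$$
The limit has $\partial_tu\in L^2(\tau,T_0;L^2)$, and satisfies the assumptions of Lemma \ref{flow}. Let $X$ be its flow, and set $\rho=\rho_0\circ X^{-1}$.

By the Gronwall inequality, the flows of $u_N$ between times in $[\tau,T_0]$ converge uniformly to that of $u$. By (\ref{disp}), all displacements during $[0,\tau]$ are $O(\ell(\tau))$, uniformly in $N$. Therefore $X_N^{-1}\to X^{-1}$ uniformly on $\bar\Omega\times[0,T_0]$, and so $X_N(t)\to X(t)$ uniformly for each $t$. By (\ref{fact}), $\rho_N\to\rho$ in $C([0,T_0];L^1)$. Consequently, on $\Omega\times(\tau,T_0)$,
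$$
\rho_Nw_N\to\rho\dot u,\qquad\sqrt{\rho_N}\,w_N\to\sqrt\rho\,\dot u\qquad\text{in the sense of distributions}.
$$
We can thus pass to the limit in (\ref{eq2}), tested with solenoidal fields, and recover the pressure by the de Rham theorem. The bounds on $\|a_1\|_*$ and $\|b\|_*$ persist in the limit. They give $t^\beta\sqrt\rho\,\dot u\in L^2(0,T_0;L^2)$ and (\ref{extra}).

It remains to check the initial momentum. By (\ref{taylor}),
$$
\|u_N(t)\circ X_N(t)-u_{0N}\|_{\rho_{0N}}\le Ct^{\frac12-\beta},
$$
with $C$ independent of $N$. Along a further subsequence, $u_N(t)\to u(t)$ uniformly for a.e.\ $t$, and $(\rho_{0N},u_{0N})\to(\rho_0,u_0)$ a.e. The Fatou lemma gives $\|U(t)-u_0\|_{\rho_0}\le Ct^{1/2-\beta}$ for a.e.\ $t$. By Lemma \ref{flow}(iii), $\rho u\in C([0,T_0];L^1)$, with initial value $\rho_0u_0$. This proves Claim 1.

\textbf{Claim 2:} Let $(\bar\rho,\bar u)$ be the solution of Claim 1, and let $(\rho,u)$ be any strong solution on $(0,T)$, $T\le T_0$, with the same data. Then the two coincide on $(0,T)$.

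Here $C$ may depend on both solutions and on $T$. Let $\mathcal H=L^2(\rho_0dy)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $X$, $U$ and $W=U'$ be given by Lemma \ref{flow} for $u$, and let $\bar X$, $\bar U$, $\bar W$ be the same objects for $\bar u$. Both densities satisfy (\ref{H}), and $U(0)=\bar U(0)=u_0$ in $\mathcal H$. Define
$$
\mathcal G(t)f(y)=\int_\Omega G\big(X(t,y),X(t,y')\big)f(y')\rho_0(y')\,dy',\qquad Q_t(f)=\langle\mathcal G(t)f,f\rangle,
$$
and define $\bar{\mathcal G}$ in the same way from $\bar X$. By (\ref{p2}), with $\ell=\ell(T)$, we have $\|I\rho(t)\|_\infty\le C$. So the Schur test and (\ref{Gdiff}) show that $\mathcal G(t)$ is a bounded symmetric operator on $\mathcal H$, with
$$
\|\mathcal G(t)\|\le C,\qquad\|\mathcal G(t)-\mathcal G(t')\|\le C\|X(t)-X(t')\|_\infty .
$$
In particular, $\mathcal G$ is absolutely continuous in the operator norm.

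For a.e.\ $t$, we have $\rho\dot u\in H^{-1}$ by (\ref{p5}), and $u=-S(\rho\dot u)$. The truncations $\rho\dot u\mathbf 1_{\{\rho\le k\}}$ lie in $L^2$, and converge to $\rho\dot u$ in $L^1\cap H^{-1}$. So the Green representation applies, and it reads $U=-\mathcal GW$. Likewise $\bar U=-\bar{\mathcal G}\bar W$. The differences $\xi=X-\bar X$ and $\zeta=\xi'=U-\bar U$ therefore satisfy
\begin{equation}\label{diff}
\mathcal G\zeta'+\zeta=R,\qquad R=(\bar{\mathcal G}-\mathcal G)\bar W .
\end{equation}

We first estimate $R$. Let $J$ be the integral operator with kernel $|X(t,y)-X(t,y')|^{-2}$ with respect to $\rho_0(y')dy'$, and define $\bar J$ likewise. By (\ref{Gdiff}),
$$
|R|\le C|\xi|\,(J+\bar J)|\bar W|+C(J+\bar J)(|\xi||\bar W|).
$$
Split $J=J^-+J^+$, according to whether $|X(t,y)-X(t,y')|<\ell$ or not. By (\ref{p1}) and symmetry, $J^-$ has norm at most $C\ell^{d-2}$ on $L^\infty$ and on $\mathcal H$. Similarly, $J^+$ has norm at most $C\ell^{d/2-2}$ from $\mathcal H$ to $L^\infty$, and from $L^1(\rho_0dy)$ to $\mathcal H$. The same holds for $\bar J$. Hence
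$$
\|R\|\le C\big(\ell^{\frac d2-2}\|\bar W\|+\ell^{d-2}\|\bar W\|_\infty\big)\|\xi\| .
$$
Since $\|\xi(t)\|^2\le t\int_0^t\|\zeta\|^2dt'$, it follows from (\ref{extra}) that
\begin{equation}\label{R}
\|R(t)\|^2\le g_1(t)\int_0^t\|\zeta\|^2dt',\qquad g_1\in L^1(0,T).
\end{equation}

Next we estimate the time derivative of $Q_t$. Fix $f\in\mathcal H$ with $\rho_0f\in L^2$; such $f$ are dense in $\mathcal H$. Set $j(t)=(\rho_0f)\circ X(t)^{-1}$, and let $\phi=Sj$, with pressure $\pi$. Then $Q_t(f)=\|\nabla\phi\|_2^2$. Moreover, $j\in C([0,T];L^2)$ and $\partial_tj=-\sum_i\partial_i(u_ij)\in L^1(0,T;H^{-1})$. Using $j=-\Delta\phi+\nabla\pi$ and integrating by parts, we get
$$
\frac d{dt}Q_t(f)=2\int j\cdot(u\cdot\nabla\phi)\,dx=2\int\big(\nabla\phi:\nabla\phi\nabla u-\pi\tr(\nabla\phi\nabla u)\big)dx .
$$
Let $\Lambda=\|\nabla u\|_n+\sqrt t\|\nabla u\|_\infty$, as before. By Lemma \ref{stokes}(i) and (\ref{p4}), the last expression is at most $C\Lambda\|f\|Q_t(f)^{1/2}$ in absolute value. Thus
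\begin{equation}\label{Q}
Q_t(f)\ge0,\qquad\big|Q_t(f)^{\frac12}-Q_\tau(f)^{\frac12}\big|\le C\|f\|\int_\tau^t\Lambda\,dt',\qquad0<\tau<t .
\end{equation}
By density, (\ref{Q}) holds for all $f\in\mathcal H$.

The function $Q(t)=Q_t(\zeta(t))$ is absolutely continuous. At a Lebesgue point of $\Lambda$ where $\zeta$ and $Q$ are differentiable and (\ref{diff}) holds, (\ref{Q}) gives
$$
Q'\le2\langle\mathcal G\zeta',\zeta\rangle+C\Lambda\|\zeta\|Q^{\frac12}\le-\|\zeta\|^2+C\|R\|^2+C\Lambda^2Q .
$$
By (\ref{interp}), the bound on $t^\beta\|\nabla u\|_2$, and the Young inequality,
$$
\Lambda^2\le\frac\delta t+C_\delta\,t\|\nabla u\|_\infty^2\qquad\text{for every }\delta>0 .
$$
We take $\delta$ small and use (\ref{R}). Then $\mathcal E(t)=Q(t)+\int_0^t\|\zeta\|^2dt'$ satisfies
$$
\mathcal E'\le\Big(\frac1{4t}+g_2(t)\Big)\mathcal E,\qquad g_2\in L^1(0,T).
$$
Hence $\mathcal E(t)\le C(t/\tau)^{1/4}\mathcal E(\tau)$ for $0<\tau<t$. On the other hand, (\ref{taylor}) gives $\mathcal E(\tau)\le C\tau^{1-2\beta}\le C\tau^{1/2}$. Letting $\tau\to0$, we find that $\mathcal E\equiv0$.

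Thus $X=\bar X$ and $W=\bar W$ a.e.\ with respect to $\rho_0dy$. The measures $\rho\,dx$ and $\rho\dot u\,dx$ are the images under $X$ of $\rho_0dy$ and $\rho_0Wdy$, so they are the same for the two solutions. Since $u=-S(\rho\dot u)$, the velocities agree in all of $\Omega$. This proves Claim 2, and part (i) of the theorem.
\end{proof}

\begin{remark}\label{time}
Let $s<1$, $0<[\rho_0]_d<\infty$ and $u_0\in H^1_{0,\sigma}$. After the normalization (\ref{scale}), estimate (\ref{l3}) and the bound $\|a_1\|_*\le C\|a_0\|_*$ give $\sup a_0+\|\alpha\|_*\le CT^\beta\|\nabla u_0\|_2$. The proof of Corollary \ref{unif} works with $M=2$ as long as this quantity is small. In the original variables, one can therefore take
$$
T_0=c(s,\Omega)\,[\rho_0]_d\big([\rho_0]_d\|\nabla u_0\|_2\big)^{-1/\beta}.
$$
By (\ref{l2}), the solution is also of index $1$. For $d=3$ this time is $c\|\rho_0\|_\infty^{-3}\|\nabla u_0\|_2^{-4}$.
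\end{remark}

\section{Necessity of the condition on the density}\label{sec5}

In this section $0\le\rho_0\in L^1$, and $\nu$ is the measure $\rho_0dy$. We first show that, if the Morrey condition fails, then there are two heavy balls which are small compared with their distance.

\begin{lemma}\label{two}
Suppose that $[\rho_0]_d=\infty$, and let $\kappa\in(0,\frac14]$ and $H>0$. Then there are points $x,x'$, with $r=|x-x'|>0$, such that
$$
B_r(x)\subset\Omega,\qquad\nu(B_{\kappa r}(x))\ge Hr^d,\qquad\nu(B_{\kappa r}(x'))\ge Hr^d .
$$
\end{lemma}

\begin{proof}
Suppose that there are no such points. Here $C$ may depend on $\kappa$ and $H$. Let $\Theta(R)$ be the supremum of $\nu(B_R(x_0))$ over all $x_0$ with $B_{4R}(x_0)\subset\Omega$, and $\Theta(R)=0$ if there is no such $x_0$.

Cover such a ball $B_R(x_0)$ by at most $C$ balls of radius $\kappa R/4$ with centres in $B_R(x_0)$. Call one of them heavy if its mass is at least $H(2R)^d$. Two heavy centres at distance at least $R/4$ would be points as in the statement. So, if $x_1$ is a heavy centre, all the heavy balls lie in $B_{R/2}(x_1)$. Since $B_{2R}(x_1)\subset\Omega$, we obtain
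$$
\Theta(R)\le CR^d+\Theta(R/2).
$$
As $\rho_0\in L^1$, we have $\Theta(R)\to0$ when $R\to0$. Iteration gives $\Theta(R)\le CR^d$.

Now let $B_{4R}(x_0)\not\subset\Omega$. Every point of $B_R(x_0)\cap\Omega$ is at distance less than $5R$ from $\partial\Omega$. Put $\delta_j=5R2^{-j}$, $j\ge0$. Since $\partial\Omega$ is smooth, the set of points of $B_R(x_0)\cap\Omega$ whose distance from $\partial\Omega$ lies in $[\delta_j/2,\delta_j)$ is covered by $C4^j$ balls of radius $\delta_j/8$ centred in that set. Because $d>2$,
$$
\nu(B_R(x_0))\le C\sum_{j\ge0}4^j\,\Theta(\delta_j/8)\le CR^d .
$$
Thus $[\rho_0]_d<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $k\in\mathbb N$, let $\mathcal S_k$ be the set of $u_0\in V^s$ that generate a strong solution on $(0,1/k)$ with
$$
\|\sqrt t\,\nabla u\|_{L^2(0,1/k;L^\infty)}\le k,\qquad\|t^\beta\sqrt\rho\,\dot u\|_{L^2(0,1/k;L^2)}\le k .
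$$
It suffices to prove that each $\mathcal S_k$ is nowhere dense. For $u_0\in V^s$, put
$$
\Delta_t(y,y')=\big|y-y'+t(u_0(y)-u_0(y'))\big| .
$$

Let $u_0\in\mathcal S_k$ and $0<2t<1/k$. By (\ref{lip}),
$$
|X(t,y)-X(t,y')|\le e^k|X(2t,y)-X(2t,y')| .
$$
By Lemma \ref{flow}(iii), $U(0)=u_0$ $\nu$-a.e. Integrating (\ref{taylor}), we see that $f_\tau(y)=|X(\tau,y)-y-\tau u_0(y)|$ satisfies
\begin{equation}\label{free}
\|f_\tau\|_{\rho_0}\le2k\,\tau^{\frac32-\beta},\qquad0<\tau<1/k .
\end{equation}
With $f=f_t+e^kf_{2t}$, the triangle inequality gives $\Delta_t-e^k\Delta_{2t}\le f(y)+f(y')$. Hence, for any two sets $B,B'$ of mass at least $\mathfrak m>0$,
\begin{equation}\label{key}
\frac1{\nu(B)\nu(B')}\iint_{B\times B'}(\Delta_t-e^k\Delta_{2t})_+\,d\nu\,d\nu\le C_k\,t^{\frac32-\beta}\,\mathfrak m^{-\frac12}.
\end{equation}
By the Fatou lemma, (\ref{key}) also holds for every $u_0$ in the closure of $\mathcal S_k$.

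Suppose that this closure contains a ball of $V^s$. We may take its centre $\bar u$ in $C^\infty_{0,\sigma}$. Let $\kappa=e^{-k}/16$. For large $H$, take $x,x',r$ from Lemma \ref{two}, and put $B=B_{\kappa r}(x)$ and $B'=B_{\kappa r}(x')$. Since $Hr^d\le\|\rho_0\|_1$, we have $r\to0$ as $H\to\infty$.

Fix $\varphi\in C_0^\infty(B_{1/2}(0))$, equal to $1$ on $B_{1/4}(0)$. For a constant $\Gamma>0$, set
$$
t=\Gamma r^{d-1},\qquad v(y)=\operatorname{curl}\Big(\varphi\Big(\frac{y-x}r\Big)\frac{(x'-x)\times(y-x)}{4t}\Big).
$$
Then $v\in C^\infty_{0,\sigma}$, $v=(x'-x)/(2t)$ on $B$, and $v=0$ on $B'$. Moreover,
$$
\|v\|_{V^s}\le\|v\|_2^{1-s}\|\nabla v\|_2^s\le Ct^{-1}r^{\frac52-s}=C\Gamma^{-1}.
$$
We fix $\Gamma$, independently of $H$, so large that $u_0=\bar u+v$ lies in the closure of $\mathcal S_k$. On $B\times B'$, with $C$ depending on $\bar u$,
$$
\Delta_t\ge\frac r2-2\kappa r-Ctr,\qquad\Delta_{2t}\le2\kappa r+Ctr .
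$$
For large $H$ we therefore have $2t<1/k$, and $\Delta_t-e^k\Delta_{2t}\ge r/8$ on $B\times B'$. Since $(d-1)(\frac32-\beta)=1+\frac d2$, inequality (\ref{key}) with $\mathfrak m=Hr^d$ gives
$$
\frac r8\le C_k\Gamma^{\frac32-\beta}H^{-\frac12}r .
$$
This is false for large $H$. So $\mathcal S_k$ is nowhere dense, and (ii) is proved. The last assertion of Theorem \ref{main} follows from (i), (ii) and the Baire theorem.
\end{proof}

Estimate (\ref{free}) expresses only the bound on $t^\beta\sqrt\rho\,\dot u$. For densities that are large on whole balls, it already contradicts incompressibility, whatever the regularity of the flow. This applies to $\rho_0=|x-x_0|^{-a}$, with $x_0\in\Omega$ and $s-\frac12<a<3$.

\begin{proposition}\label{robust}
Suppose that there are balls $B_{2r_j}(x_j)\subset\Omega$ and numbers $H_j\to\infty$ such that $\rho_0\ge H_jr_j^{d-3}$ on $B_j=B_{r_j}(x_j)$. Consider those $u_0\in V^s$ for which there are measure preserving maps $X(t):\Omega\to\Omega$ with
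$$
\|X(t)-\mathrm{id}-tu_0\|_{\rho_0}=O(t^{\frac32-\beta})\qquad\text{as }t\to0 .
$$
They form a meagre subset of $V^s$.
\end{proposition}

\begin{proof}
Let $\mathcal S_k'$ be the set of $u_0$ for which the left-hand side is at most $kt^{3/2-\beta}$ for $t<1/k$. Suppose that $\mathcal S_k'$ is dense in a ball with centre $\bar u\in C^\infty_{0,\sigma}$.

Write $r=r_j$, which tends to $0$, and let $t=\Gamma r^{d-1}$. By rescaling a fixed solenoidal field, we find $v\in C^\infty_{0,\sigma}$ with
$$
v(y)=t^{-1}\operatorname{diag}(-1,1,0)(y-x_j)\ \text{ on }B_j,\qquad\|v\|_{V^s}\le C\Gamma^{-1}.
$$
For a large fixed $\Gamma$, there is $u_0\in\mathcal S_k'$ with $t\|u_0-\bar u-v\|_2\le r^3$. The root mean square over $B_j$ of $X(t,y)-y-t\bar u(x_j)-tv(y)$ is then at most
$$
C\big(rH_j^{-\frac12}+r^{\frac32}+tr\big)=o(r),
$$
with $C$ independent of $j$. But $y\mapsto y+t\bar u(x_j)+tv(y)$ maps $B_j$ into a flat disc of radius $2r$. So $X(t)$ maps at least half of $B_j$ into a set of volume $o(r^3)$. This is impossible for a measure preserving map.
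\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
Adams, D.~R.; Hedberg, L.~I.: \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{AMS}
Adogbo, J.-P.; Mucha, P.~B.; Szlenk, M.: \emph{Inhomogenous Navier--Stokes equations with unbounded density}, arXiv:2411.05438.

\bibitem{AGS}
Ambrosio, L.; Gigli, N.; Savar\'e, G.: \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, second edition, Birkh\"auser, Basel, 2008.

\bibitem{CK}
Choe, H.~J.; Kim, H.: \emph{Strong solutions of the Navier-Stokes equations for nonhomogeneous incompressible fluids}, Comm. Partial Differential Equations, \textbf{28} (2003), 1183--1201.

\bibitem{CD}
Choi, J.; Dong, H.: \emph{Green functions for pressure of Stokes systems}, arXiv:1903.03832.

\bibitem{DM}
Danchin, R.; Mucha, P.~B.: \emph{The incompressible Navier-Stokes equations in vacuum}, Comm. Pure Appl. Math., \textbf{72} (2019), 1351--1385.

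\bibitem{DW}
Danchin, R.; Wang, S.: \emph{Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces}, Comm. Math. Phys., \textbf{399} (2023), 1647--1688.

\bibitem{FK}
Fujita, H.; Kato, T.: \emph{On the Navier-Stokes initial value problem. I}, Arch. Ration. Mech. Anal., \textbf{16} (1964), 269--315.

\bibitem{Galdi}
Galdi, G.~P.: \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, second edition, Springer, New York, 2011.

\bibitem{HSWZ}
Hao, T.; Shao, F.; Wei, D.; Zhang, Z.: \emph{Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density}, arXiv:2406.19907.

\bibitem{Hoff}
Hoff, D.: \emph{Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations, \textbf{120} (1995), 215--254.

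\bibitem{HNSWZZ}
Hu, R.; Nguyen, Q.-H.; Shao, F.; Wei, D.; Zhang, P.; Zhang, Z.: \emph{Solutions of the 3D inhomogeneous incompressible Navier-Stokes system with initial velocity in $\mathrm{VMO}^{-1}$}, arXiv:2606.20207.

\bibitem{Inv}
Inversi, M.: \emph{Lagrangian solutions to the transport--Stokes system}, arXiv:2303.05797.

\bibitem{LS}
Ladyzhenskaya, O.~A.; Solonnikov, V.~A.: \emph{Unique solvability of an initial and boundary value problem for viscous incompressible non-homogeneous fluids}, J. Soviet Math., \textbf{9} (1978), 697--749.

\bibitem{Li}
Li, J.: \emph{Local existence and uniqueness of strong solutions to the Navier-Stokes equations with nonnegative density}, J. Differential Equations, \textbf{263} (2017), 6512--6536; arXiv:1605.01782.

\bibitem{Lions}
Lions, P.-L.: \emph{Mathematical Topics in Fluid Mechanics. Vol.~1. Incompressible Models}, Oxford University Press, New York, 1996.

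\bibitem{MS}
Mecherbet, A.; Sueur, F.: \emph{A few remarks on the transport-Stokes system}, arXiv:2209.11637.

\bibitem{Odq}
Odqvist, F.~K.~G.: \emph{\"Uber die Randwertaufgaben der Hydrodynamik z\"aher Fl\"ussigkeiten}, Math. Z., \textbf{32} (1930), 329--375.

\bibitem{Simon}
Simon, J.: \emph{Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure}, SIAM J. Math. Anal., \textbf{21} (1990), 1093--1117.

\bibitem{Zhang}
Zhang, P.: \emph{Global Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes system}, Adv. Math., \textbf{363} (2020), 107007.

\end{thebibliography}
\end{document}
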